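\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\kk{\mathbf{k}}
\def\AAA{\mathbf{A}}
\def\BBB{\mathbf{B}}
\def\triv{\mathbf{1}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\FF{\mathscr{F}}
\def\DD{\mathscr{D}}
\def\YY{\mathscr{Y}}
\def\symm{\mathfrak{S}}
\def\zero{\hat{0}}
\def\one{\hat{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\title[Modular invariant theory for the free left-regular band]{Modular invariant theory for the free left-regular band\\ and its $q$-analogue}
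\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Commins and Reiner described the monoid algebras of the free left-regular band and of a $q$-analogue as modules over both the symmetry group and the invariant subalgebra, for fields in which the group order is invertible. We remove this hypothesis. Over any commutative ring in which $q$ is a unit, and over every commutative ring for the free band, the algebra is a direct sum of nested permutation modules, on which the generator of the invariant subalgebra acts by a bidiagonal matrix. Over fields of characteristic dividing $q$, we find all indecomposable summands and their multiplicities. Over the integers, both algebras are direct sums of explicit cyclic modules for the invariant subalgebra.

We also determine the Jordan form of every weighted \emph{random-to-top} operator on every finite geometric lattice, over every field, and describe the group action on its layers in terms of \emph{derangement modules}.
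\end{abstract}

\maketitle

\section{Introduction}

Bidigare, Hanlon and Rockmore \cite{BHR} and Brown \cite{Brown} explained the spectra of many card shuffles by realizing them as multiplication operators in the algebra of a \emph{left-regular band (LRB)}, a semigroup obeying the laws $a^2=a$ and $aba=ab$. Brauner, Commins and Reiner \cite{BCR} took up the invariant theory of two such monoids, each with a symmetry group $G$:
\begin{itemize}
\item the \emph{free LRB} $\FF_n$, whose elements are the words without repeated letters on an alphabet of size $n$, with $G=\symm_n$;
\item its $q$-analogue $\FF_n^{(q)}$, whose elements are the flags $A_1\subset\cdots\subset A_\ell$ of subspaces of $\F_q^n$ having $\dim A_i=i$, with $G=GL_n(\F_q)$.
\end{itemize}
We treat $\FF_n$ as the case $q=1$, and write $[m]:=1+q+\cdots+q^{m-1}$ and $[m]!:=[1][2]\cdots[m]$. Let $R$ be the monoid algebra over a commutative ring $\kk$. Its invariant subalgebra $R^G$ has a basis $x_0,\ldots,x_n$, where $x_j$ is the sum of the monoid elements of length $j$. Put $x:=x_1$.

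Suppose that $\kk$ is a field in which $|G|$ is invertible. The main theorem of \cite[Thms.~1.4, 4.11]{BCR} then says that $x$, which generates $R^G$, is diagonalizable on $R$, and that its $[j]$-eigenspace has Frobenius image
\begin{equation}\label{eq:BCR}
\sum_{\ell=j}^n h_{n-\ell}\,h_j\,\mathfrak{d}_{\ell-j},
\end{equation}
where the $\mathfrak{d}_m$ are the derangement symmetric functions of D\'esarm\'enien and Wachs \cite{DW}. Commins \cite{Commins} carried out the same program for the face monoid of the braid arrangement. Commins and Steinberg \cite{CS} then extended it to large classes of LRBs, among them the flag monoids of all geometric lattices. For these they introduced generalized derangement representations and used them to describe the eigenspaces of random-to-top. Their main theorems also assume that $|G|$ is invertible.

Without this assumption $x$ need not be diagonalizable, it need not generate $R^G$, and characters no longer determine modules. We therefore return to the two questions of \cite{BCR}.

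\begin{question}\label{q:one}
What does $R^G$ look like when $|G|$ is not a unit of $\kk$?
\end{question}

\begin{question}\label{q:two}
In that case, what is the isomorphism type of $R$ as a module over $R^G\otimes\kk G$?
\end{question}

Question~\ref{q:one} was answered in \cite[Thm.~2.9]{BCR} whenever $q$ is a unit, and Section~\ref{sec:background} adds the short argument needed for the remaining fields. Our main results answer Question~\ref{q:two} over every field.

Let $C\subseteq R$ be the \emph{chamber space}, spanned by the elements of length $n$. Summing over all choices for the first $j$ steps of a flag, or over all orderings of the first $j$ letters of a word, produces a permutation submodule $M_j\subseteq C$ of rank $m_j:=[n]!/[j]!$. These submodules are nested,
$$
C=M_0=M_1\supset M_2\supset\cdots\supset M_n,
$$
and we set $M_j:=0$ and $m_j:=0$ for $j>n$. The following summarizes Theorems~\ref{thm:normal} and~\ref{thm:jordan}.

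\begin{thm}\label{thm:intro-normal}
Let $\kk$ be a commutative ring in which $q$ is a unit; for $\FF_n$ this is no condition.
\begin{itemize}
\item There is an explicit isomorphism of $\kk G$-modules $R\cong M_0\oplus M_1\oplus\cdots\oplus M_n$, under which the generator $x$ of $R^G$ acts by
$$
(c_0,c_1,\ldots,c_n)\longmapsto\big([0]c_0+c_1,\ [1]c_1+c_2,\ \ldots,\ [n-1]c_{n-1}+c_n,\ [n]c_n\big).
$$
\item Suppose that $\kk$ is a field and that $e\geq 1$ is minimal with $[e]=0$. For $0\leq j<e$, the generalized $[j]$-eigenspace of $x$ is isomorphic to $M_j\oplus M_{j+e}\oplus M_{j+2e}\oplus\cdots$, with $x-[j]$ acting as the inclusion of each summand into the preceding one, and as zero on the first.
\end{itemize}
\end{thm}

When $|G|$ is invertible, the $[j]$-eigenspace is thus $M_j$, with Frobenius image $h_jh_1^{n-j}$. This recovers \eqref{eq:BCR}, by the identity $h_1^m=\sum_i\mathfrak{d}_ih_{m-i}$ of \cite{DW}. The permutation module is the form of the answer that survives reduction modulo a prime; the direct sum of induced derangement modules does not (Example~\ref{ex:small}).

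For the remaining fields the conclusion of Theorem~\ref{thm:intro-normal} is false in general (Example~\ref{ex:tables}). There $C$ is known to be a direct sum of pairwise nonisomorphic indecomposable modules $\YY_S$, indexed by the subsets $S\subseteq\{1,\ldots,n-1\}$. Write $a_j(S)$ for the least integer greater than $j$ that is not in $S$. The next statement is part of Theorem~\ref{thm:defining}.

\begin{thm}\label{thm:intro-defining}
Let $\kk$ be a field whose characteristic divides $q$. Then $R^G\cong\kk^{n+1}$, with primitive idempotents $\eps_0,\ldots,\eps_n$, and each $\eps_jR$ is a direct sum of modules $\YY_S$. The multiplicity of $\YY_S$ is
$$
\#\big\{\ell:\ j\leq\ell\leq n,\ \ S\subseteq\{j,\ldots,\ell\},\ \ \min(a_j(S),\ell)-j\text{ is even}\big\}.
$$
\end{thm}

If one forgets the group action, then no hypothesis on $\kk$ is needed.

\begin{thm}\label{thm:cyclic}
For both monoids and every commutative ring $\kk$, there is an isomorphism of left $R^G$-modules
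$$
R\cong\bigoplus_{j=1}^n\big(R^G/I_j\big)^{\oplus(m_j-m_{j+1})},\qquad\text{where } I_j:=\kk x_{j+1}+\cdots+\kk x_n .
$$
\end{thm}

Our last result concerns the flag monoid of an arbitrary finite geometric lattice $\LL$. Give each atom $a$ a weight $w_a$ in a field $\kk$, and set $x_w:=\sum_aw_a\,(a)$ and $\lambda(X):=\sum_{a\leq X}w_a$. Brown \cite{Brown} showed that the $\lambda(X)$ are the eigenvalues of $x_w$, and that $x_w$ is diagonalizable for nonnegative real weights. Over any field it suffices that $\lambda(X)\neq\lambda(Y)$ whenever $X<Y$; see Steinberg \cite{Steinberg}. Define the \emph{depth} of $Z\in\LL$ to be the largest $r$ for which there is a chain
\begin{equation}\label{eq:depth}
X_1<Y_1<X_2<\cdots<Y_{r-1}<X_r=Z\qquad\text{with }\lambda(X_i)=\lambda(Z)\neq\lambda(Y_i)\text{ for all }i.
\end{equation}
The following paraphrases Theorem~\ref{thm:layers} and Corollary~\ref{cor:diagonalizable}.

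\begin{thm}\label{thm:intro-layers}
Let $\kk$ be any field, and let $G$ be any group of automorphisms of $\LL$ preserving the weights.
\begin{itemize}
\item On the chamber space, $\ker(x_w-\mu)^r/\ker(x_w-\mu)^{r-1}$ has a $G$-stable filtration whose associated graded module is the direct sum of the derangement modules of the intervals $[Z,\one]$, over all $Z$ of depth $r$ with $\lambda(Z)=\mu$. A similar statement holds on the whole monoid algebra. This determines the Jordan form of $x_w$ on both spaces.
\item The element $x_w$ is diagonalizable on the monoid algebra if and only if there are no $X<Y<Z$ with $\lambda(X)=\lambda(Z)\neq\lambda(Y)$.
\end{itemize}
\end{thm}

The eigenspace descriptions of Uyemura-Reyes \cite{UR}, of \cite[Thm.~4.2]{BCR} and of \cite{CS} belong to the diagonalizable case. For ordinary random-to-top in positive characteristic, Grinberg \cite{Grinberg} found the kernel, and the eigenvalues follow from the triangularization of Grinberg and Lafreni\`ere \cite{GL}. As far as we know, the Jordan form (Corollary~\ref{cor:r2t}) is new even for this operator.

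Two constructions drive the proofs. For Theorem~\ref{thm:intro-layers} we identify the kernel of each power of $x_w-\mu$ by asking which contractions of an element vanish. This relies on idempotents of Saliola \cite{Saliola}, which are defined over $\Z$ and involve no averaging over $G$. For Theorem~\ref{thm:intro-normal} we show that an element $f\in R$ is determined by the chamber components of $x_0f,\ldots,x_nf$.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:background} defines flag monoids and their contractions, and deals with Question~\ref{q:one}.
\item Section~\ref{sec:prelim} prepares the three families of modules that appear in the answers.
\item Section~\ref{sec:main} proves Theorem~\ref{thm:intro-layers}, and then Theorems~\ref{thm:intro-normal}, \ref{thm:intro-defining} and~\ref{thm:cyclic}.
\end{itemize}

\section{Definitions, background and the answer to Question~\ref{q:one}}\label{sec:background}

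We work with general geometric lattices first, and then specialize. Unless stated otherwise, $\kk$ is an arbitrary commutative ring with $1$.

\subsection{Flag monoids}

Let $\LL$ be a finite geometric lattice of rank $n$, with bottom $\zero$ and top $\one$. Every interval of $\LL$ is again a geometric lattice.

\begin{definition}[{\cite[\S6]{Brown}}]
A \emph{flag} of \emph{length} $\ell\geq0$ is a sequence $\AAA=(A_1,\ldots,A_\ell)$ with $\zero\lessdot A_1\lessdot\cdots\lessdot A_\ell$. Its \emph{support} is $\sigma(\AAA):=A_\ell$, where $A_0:=\zero$. The flags form a monoid $\FF(\LL)$, in which $\AAA\cdot(B_1,\ldots,B_m)$ is obtained from
$$
(A_1,\ldots,A_\ell,\ A_\ell\vee B_1,\ldots,A_\ell\vee B_m)
$$
by deleting repetitions. Flags of length $n$ are called \emph{chambers}.
\end{definition}

Write $R=\kk\FF(\LL)=\bigoplus_\ell R_\ell$, where $R_\ell$ is spanned by the flags of length $\ell$. Each $R_{\geq\ell}:=\bigoplus_{i\geq\ell}R_i$ is a two-sided ideal; in particular so is $C:=R_n$. Since $\sigma(\AAA\BBB)=\sigma(\AAA)\vee\sigma(\BBB)$, each $X\in\LL$ gives an algebra map
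$$
\chi_X:R\to\kk,\qquad \chi_X(\AAA):=\begin{cases}1&\text{if }\sigma(\AAA)\leq X,\\0&\text{otherwise.}\end{cases}
$$
Automorphisms of $\LL$ act on $R$ by algebra automorphisms.

For $n\geq 1$, let $\LL_n(q)$ be the lattice of subspaces of $\F_q^n$ if $q$ is a prime power, and the lattice of subsets of $\{1,\ldots,n\}$ if $q=1$. Its flag monoid is $\FF_n^{(q)}$ or $\FF_n$, respectively; a word corresponds to the flag formed by the sets of letters in its prefixes. Whenever $\LL=\LL_n(q)$, the group $G=G_n$ is $GL_n(\F_q)$ or $\symm_n$.

\subsection{Contractions}

\begin{definition}
For $X\in\LL$, the \emph{contraction} $\partial_X\BBB\in\FF([X,\one])$ of a flag $\BBB=(B_1,\ldots,B_m)$ is obtained from $(X\vee B_1,\ldots,X\vee B_m)$ by deleting repetitions and all copies of $X$.
\end{definition}

The following facts are immediate from the definitions. The map $\partial_X$ extends to a surjective algebra map $R\to\kk\FF([X,\one])$, which carries $C$ onto the chamber space of $[X,\one]$. For $X\leq Y$ one has $\partial_Y=\partial_Y\partial_X$, where the same symbol denotes contraction inside $[X,\one]$. So $\partial_Xf=0$ implies $\partial_Yf=0$. Finally, writing $|$ for concatenation, extended linearly,
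\begin{equation}\label{eq:concat}
\AAA\cdot f=\AAA\,|\,\partial_{\sigma(\AAA)}f\qquad\text{for all }f\in R.
\end{equation}

\begin{lemma}\label{lem:separate}
Let $f\in R$, and let $c_\AAA\in\kk$ be scalars indexed by the flags of one fixed length $j$. Then $\sum_\AAA c_\AAA\,\AAA f=0$ if and only if $c_\AAA\,\partial_{\sigma(\AAA)}f=0$ for every $\AAA$.
\end{lemma}

\begin{proof}
By \eqref{eq:concat}, every flag occurring in $\AAA f$ begins with $\AAA$, so different terms of the sum involve disjoint sets of flags. Concatenation with $\AAA$ is injective.
\end{proof}

For words and $j=1$ this observation appears in Grinberg \cite{Grinberg}.

\subsection{The invariant subalgebra and Question~\ref{q:one}}

Now let $\LL=\LL_n(q)$. Since $G$ is transitive on the flags of each length, $x_0,\ldots,x_n$ is a basis of $R^G$ for every $\kk$. We need one formula of Brauner, Commins and Reiner \cite[Lem.~2.5]{BCR}, valid for every $\kk$:
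$$
x\cdot x_j=[j]\,x_j+q^j\,x_{j+1}\qquad(0\leq j\leq n,\quad x_{n+1}:=0).
$$
In terms of the polynomials $(t)_j:=(t-[0])(t-[1])\cdots(t-[j-1])$, it says that
\begin{equation}\label{eq:falling}
(x)_j=q^{\binom j2}x_j\quad\text{for }0\leq j\leq n,\qquad (x)_{n+1}=0.
\end{equation}

The restriction of $\chi_X$ to $R^G$ depends only on $i=\rk X$, and we call it $\chi_i$. Counting flags below $X$ gives $\chi_i(x_j)=[i]!/[i-j]!$ for $j\leq i$, and $\chi_i(x_j)=0$ for $j>i$.

\begin{prop}\label{prop:invariants}
The algebra $R^G$ is commutative for every $\kk$. Moreover:
\begin{enumerate}
\item[(i)] \textup{(\cite[Thm.~2.9]{BCR})} If $q$ is a unit, then $t\mapsto x$ induces $\kk[t]/((t)_{n+1})\cong R^G$.
\item[(ii)] The map $(\chi_0,\ldots,\chi_n):R^G\to\kk^{n+1}$ is an isomorphism if and only if $[n]!$ is a unit.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{eq:falling}. The matrix $(\chi_i(x_j))$ is triangular with diagonal entries $[0]!,\ldots,[n]!$, which proves (ii). It also shows that for $\kk=\Z$ the ring $R^G$ embeds in $\Z^{n+1}$ and is therefore commutative. Commutativity in general follows by extending scalars.
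\end{proof}

The integers $q$ and $[n]!$ are coprime, so at least one of (i), (ii) applies to every field, and indeed to every local ring. In case (ii) we let $\eps_j\in R^G$ be the idempotent with $\chi_i(\eps_j)=\delta_{ij}$.

\begin{remark}
If $\kk$ is a field in which $q=0$, then $x^2=x$, so $x$ does not generate $R^G$ for $n\geq2$. The spaces $\eps_jR$ then take over the role of the eigenspaces of $x$.
\end{remark}

\section{Representation-theoretic preliminaries}\label{sec:prelim}

Each subsection below treats one family of modules. We use the following notation throughout. The stabilizer in $G_{a+b}$ of an element $X$ of rank $a$ maps onto $G_a\times G_b$, through its actions on $X$ and on the quotient space (for $q=1$, the complementary set). Given a $\kk G_a$-module $U$ and a $\kk G_b$-module $U'$, inflate $U\otimes U'$ to this stabilizer and induce to $G_{a+b}$; the result is denoted $U*U'$. This product is associative, but in characteristic dividing $q$ the order of the factors matters. The trivial $\kk G_a$-module is $\triv_a$, and $G_0$ is the trivial group.

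\subsection{Filtrations and derangement modules}

Here $\LL$ is any finite geometric lattice. Choose a flag $\AAA_X$ of support $X$ for each $X\in\LL$, and define elements $u_X\in R$ from the top of $\LL$ downward by
$$
u_X:=\AAA_X\Big(1-\sum_{Y>X}u_Y\Big).
$$
Every flag occurring in $u_X$ has support $\geq X$, and $\AAA_X$ occurs with coefficient $1$. The next lemma is due to Saliola \cite{Saliola}. We include the proof to show that it works over any ring.

\begin{lemma}\label{lem:saliola}
One has $\BBB u_X=0$ unless $\sigma(\BBB)\leq X$. The $u_X$ are orthogonal idempotents with sum $1$.
\end{lemma}

\begin{proof}
Use downward induction on $X$. If $\sigma(\BBB)\not\leq X$, then $\BBB':=\BBB\AAA_X$ has support $W>X$, and $\BBB'\AAA_W=\BBB'$. By induction,
$$
\BBB u_X=\BBB'\Big(1-\sum_{Y\geq W}u_Y\Big)=\BBB'\AAA_W\Big(1-\sum_{Y>W}u_Y\Big)-\BBB'u_W=0.
$$
It follows that $u_Xu_Y=0$ unless $X\leq Y$. For $X\leq Y$, write $u_Xu_Y=\AAA_X(u_Y-\sum_{Z>X}u_Zu_Y)$. By another downward induction on $X$, this is $0$ if $X<Y$, and is $\AAA_Xu_X=u_X$ if $X=Y$. The sum of all $u_X$ is $1$ because $\AAA_{\zero}=1$.
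\end{proof}

The $u_X$ depend on choices and need not be permuted by $G$. We use them only to study the following spaces, which involve no choices.

\begin{definition}
Let $N$ be either $R$ or $C$. For $X\in\LL$ and for an order ideal $J\subseteq\LL$, put
$$
E_X(N):=\{g\in\partial_XN:\ \partial_Yg=0\text{ for all }Y>X\},\qquad
N(J):=\{f\in N:\ \partial_Yf=0\text{ for all }Y\notin J\}.
$$
The \emph{derangement module} of $\LL$ is $\DD(\LL):=E_{\zero}(C)$. Thus $E_X(C)=\DD([X,\one])$.
\end{definition}

Each $N(J)$ is a left ideal of $R$. By \eqref{eq:concat}, every nonempty flag of $[X,\one]$ annihilates $E_X(N)$. Hence $R$, acting through $\partial_X$, acts on $E_X(N)$ by the character $\chi_X$.

\begin{prop}\label{prop:filtration}
Let $J'\subseteq J$ be order ideals such that $J\setminus J'$ is an antichain. Then $f\mapsto(\partial_Xf)_{X\in J\setminus J'}$ induces an isomorphism of left $R$-modules
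$$
N(J)/N(J')\cong\bigoplus_{X\in J\setminus J'}E_X(N).
$$
It commutes with every automorphism of $\LL$ that preserves $J$ and $J'$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:saliola} and \eqref{eq:concat} give two facts:
\begin{enumerate}
\item[(a)] $\partial_Yu_X=0$ unless $Y\leq X$;
\item[(b)] if $\partial_Xf=0$, then $u_Xf=0$.
\end{enumerate}
By (a), $u_XN\subseteq N(J)$ for $X\in J$. By (b), every $f\in N(J)$ equals $\sum_{X\in J}u_Xf$. So $N(J)=\bigoplus_{X\in J}u_XN$, and likewise for $J'$.

Next, $\partial_X$ maps $u_XN$ into $E_X(N)$ by (a), and does so injectively by (b). To see that it is onto, let $g=\partial_Xf\in E_X(N)$ with $f\in N$. Then $u_Yf=0$ for all $Y>X$ by (b). Hence $u_Xf=\AAA_Xf$, and $\partial_X(u_Xf)=g$.

Finally, each $X\in J\setminus J'$ is maximal in $J$, so by (a) the map $\partial_X$ kills $u_YN$ for every other $Y\in J$. This proves bijectivity. The map is $R$-linear and equivariant because the contractions are.
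\end{proof}

Let $\kk$ be a field. Applying the proposition in $[Z,\one]$, one rank at a time, gives
\begin{equation}\label{eq:dimensions}
\sum_{Y\geq Z}\dim E_Y(N)=\dim\partial_ZN .
\end{equation}
The right side counts the flags, or the chambers, of $[Z,\one]$. So the dimensions of the $E_Y(N)$ are given by M\"obius inversion and do not depend on $\kk$. In particular, $\dim\DD(\LL)$ is the derangement number of $\LL$ in the sense of Brown \cite[App.~C]{Brown}.

We abbreviate $\DD_m:=\DD(\LL_m(q))$ and $\DD_0:=\kk$. By Lemma~\ref{lem:separate}, $\DD_m$ is the kernel of $x$ on the chamber space. Its dimension $d_m(q)$ is determined by $\sum_i\genfrac{[}{]}{0pt}{}{m}{i}\,d_{m-i}(q)=[m]!$, where $\genfrac{[}{]}{0pt}{}{m}{i}:=[m]!/([i]!\,[m-i]!)$. This is the $q$-derangement number of Wachs \cite{Wachs}.

\begin{remark}
In characteristic zero, $\DD(\LL)$ is the generalized derangement representation of Commins and Steinberg \cite{CS}. They define it using idempotents in $R^G$, and identify it with the kernel of random-to-top.
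\end{remark}

\subsection{Permutation modules on partial flags}\label{sec:permutation}

Let $\LL=\LL_n(q)$. For a chain $W_j\lessdot\cdots\lessdot W_n=\one$, let $s(W_j,\ldots,W_n)\in C$ be the sum of the chambers $\AAA$ with $A_i=W_i$ for all $i\geq j$.

\begin{definition}
For $0\leq j\leq n$, let $M_j\subseteq C$ be the span of the elements $s(W_j,\ldots,W_n)$.
\end{definition}

These elements form a basis of $M_j$ which $G$ permutes. Hence $M_j\cong\triv_j*\triv_1*\cdots*\triv_1$, of rank $m_j=[n]!/[j]!$. Since
$$
s(W_{j+1},\ldots,W_n)=\sum_{W_j\lessdot W_{j+1}}s(W_j,\ldots,W_n),
$$
one has $M_{j+1}\subseteq M_j$. Discarding one term from each of these sums leaves a basis for a $\kk$-linear complement to $M_{j+1}$ in $M_j$.

\begin{lemma}\label{lem:complement}
Suppose that $q$ is a unit and that $j+\ell=n$. Then the map
$$
\kappa:R_\ell\to M_j,\qquad (B_1,\ldots,B_\ell)\longmapsto\sum_{\substack{\rk X=j\\X\vee B_\ell=\one}}s(X,\,X\vee B_1,\ldots,X\vee B_\ell)
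$$
is bijective.
\end{lemma}

\begin{proof}
If $q=1$ or $j=0$, the sum has one term and $\kappa$ is a bijection between bases. Assume then that $q>1$ and $j\geq1$. For $0\leq i\leq\ell$, let $\Omega_i$ be the set of chains of subspaces
$$
B_0\subset B_1\subset\cdots\subset B_i\subset W_{j+i}\subset\cdots\subset W_n,
$$
where subscripts indicate dimensions. Identify $\kk\Omega_\ell$ with $R_\ell$, and $\kk\Omega_0$ with $M_j$. Define $\kappa_i:\kk\Omega_i\to\kk\Omega_{i-1}$ by summing over all ways to replace $B_i$ with a subspace $W_{j+i-1}$ such that
$$
B_{i-1}\subset W_{j+i-1}\subset W_{j+i}\qquad\text{and}\qquad B_i\not\subset W_{j+i-1}.
$$
Taken together for $i=\ell,\ldots,1$, these conditions say exactly that $W_{j+i}=W_j+B_i$ for all $i$. Therefore $\kappa=\kappa_1\kappa_2\cdots\kappa_\ell$.

The map $\kappa_i$ is block diagonal, with one block for each choice of the subspaces it leaves unchanged. Each block is the nonincidence matrix $\Gamma$ of lines and hyperplanes in the $(j+1)$-dimensional space $W_{j+i}/B_{i-1}$, a square matrix of size $[j+1]$. There are $q^j$ hyperplanes not containing a given line, and $(q-1)q^{j-1}$ containing neither of two given distinct lines. So over $\Z$,
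$$
\Gamma^{\mathsf T}\Gamma=q^{j-1}\big(\mathsf{I}+(q-1)\mathsf{J}\big),
$$
where $\mathsf{J}$ is the all-ones matrix. The eigenvalues of this matrix are $q^{j-1}$ and $q^{j-1}(1+(q-1)[j+1])=q^{2j}$. Thus $(\det\Gamma)^2$ is a power of $q$, and $\Gamma$ is invertible over $\kk$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:complement} is an explicit instance of a theorem of Dipper and Du \cite{DD} and Howlett and Lehrer \cite{HL}: when $q$ is invertible, Harish-Chandra induction does not depend on the choice of parabolic subgroup.
\end{remark}

\subsection{Ribbon modules in the defining characteristic}

In this subsection $\LL=\LL_n(q)$, and $\kk$ is a field whose characteristic divides $q$. For $T\subseteq\{1,\ldots,n-1\}$, let $M^T$ be the permutation module on the chains of subspaces whose set of dimensions is $T$.

\begin{prop}\label{prop:ribbons}
There are pairwise nonisomorphic indecomposable $\kk G_n$-modules $\YY_S=\YY^n_S$, indexed by the subsets $S\subseteq\{1,\ldots,n-1\}$, such that $M^T\cong\bigoplus_{S\subseteq T}\YY_S$ for all $T$. For $a,b\geq1$ they satisfy
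\begin{equation}\label{eq:ribbon-product}
\YY^a_S*\YY^b_{S'}\cong\YY^{a+b}_{S\cup(a+S')}\oplus\YY^{a+b}_{S\cup\{a\}\cup(a+S')}.
\end{equation}
\end{prop}

\begin{proof}
By Iwahori \cite{Iwahori}, $H:=\End_{\kk G}(C)$ is the Hecke algebra of $\symm_n$ with parameter $q$, which here is $0$. It has a basis $\{\tau_v\}_{v\in\symm_n}$, where $\tau_v$ sends a chamber to the sum of the chambers in relative position $v$ to it, and generators $\tau_1,\ldots,\tau_{n-1}$ with $\tau_i^2=-\tau_i$. By Norton \cite{Norton}, its simple modules are the $2^{n-1}$ characters $\psi_S$ given by $\psi_S(\tau_i)=-1$ for $i\in S$ and $\psi_S(\tau_i)=0$ for $i\notin S$.

Consequently the conjugacy classes of primitive idempotents of $H$ are indexed by the sets $S$, with $\psi_S$ taking the value $1$ on the class $S$ and $0$ on the others. Let $\YY_S$ be the image of an idempotent in the class $S$. These modules are indecomposable and pairwise nonisomorphic. The image of any idempotent $\eta\in H$ is isomorphic to the direct sum of the $\YY_S$ with $\psi_S(\eta)=1$.

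Given $T$, let $\eta$ send a chamber to the sum of all chambers agreeing with it in the dimensions in $T$. The number of these is a product of $q$-factorials, so it equals $1$ in $\kk$. Hence $\eta$ is idempotent, with image isomorphic to $M^T$. Also $\eta=\sum_v\tau_v$, summed over the subgroup generated by the transpositions $(i,i+1)$ with $i\notin T$. Thus $\psi_S(\eta)$ is the sum of the signs of the elements of the subgroup generated by the $(i,i+1)$ with $i\in S\setminus T$. This is $1$ if $S\subseteq T$ and $0$ otherwise, which gives the decomposition of $M^T$.

By the Krull--Schmidt theorem, \eqref{eq:ribbon-product} may be checked in the ring $K$ freely spanned by the isomorphism classes of indecomposable finite-dimensional $\kk G_m$-modules for all $m\geq0$, with operations $\oplus$ and $*$. There $\YY_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}M^T$ and $M^T*M^{T'}=M^{T\cup\{a\}\cup(a+T')}$. Both sides of \eqref{eq:ribbon-product} therefore expand to
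\[
\sum_{T\subseteq S,\ T'\subseteq S'}(-1)^{|S\setminus T|+|S'\setminus T'|}\,M^{T\cup\{a\}\cup(a+T')}.\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:ribbons} is not new. The decomposition of $M^T$ is classical; see \cite{Norton} and Smith \cite{Smith}. Formula \eqref{eq:ribbon-product} is the product rule for noncommutative ribbon Schur functions \cite{GKLLRT}.
\end{remark}

\section{Answering Question~\ref{q:two}}\label{sec:main}

We begin with general geometric lattices, which gives the Jordan form on the chamber spaces. We then turn to $\LL_n(q)$, where we determine the whole monoid algebra up to isomorphism.

\subsection{The chamber spaces and weighted random-to-top}

Let $\kk$ be a field and $\LL$ a finite geometric lattice. Fix weights $w_a\in\kk$, any of which may vanish, and a group $G$ of automorphisms of $\LL$ preserving them. Recall $x_w$, $\lambda$ and the notion of depth from \eqref{eq:depth}. Note that $x_w$ acts on $E_Z(N)$ by the scalar $\chi_Z(x_w)=\lambda(Z)$.

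\begin{thm}\label{thm:layers}
Let $N$ be $C$ or $R$, let $\mu\in\kk$ and $r\geq1$, and let $P$ be the set of $Z\in\LL$ of depth $r$ with $\lambda(Z)=\mu$. Then the $\kk G$-module
$$
\ker\big((x_w-\mu)^r|_N\big)\,\big/\,\ker\big((x_w-\mu)^{r-1}|_N\big)
$$
has a filtration with successive quotients $\bigoplus_{Z\in P,\ \rk Z=i}E_Z(N)$, for $i=0,1,\ldots,n$. If $P$ is an antichain, the module is isomorphic to $\bigoplus_{Z\in P}E_Z(N)$.

In all cases, the number of Jordan blocks of $x_w$ on $N$ with eigenvalue $\mu$ and size at least $r$ is $\sum_{Z\in P}\dim E_Z(N)$, with the dimensions given by \eqref{eq:dimensions}.
\end{thm}

The proof rests on an exact description of the kernels. Fix $\mu$, and let a subscript $\mu$ denote the generalized $\mu$-eigenspace of $x_w$. For any $Z\in\LL$, let $c(Z)$ be the largest $r\geq0$ for which there is a chain
\begin{equation}\label{eq:chain}
X_1<Y_1<\cdots<X_r<Y_r\leq Z\qquad\text{with }\lambda(X_i)=\mu\neq\lambda(Y_i)\text{ for all }i.
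\end{equation}
The function $c$ is weakly increasing, so $J_r:=\{Z:c(Z)<r\}$ is a $G$-stable order ideal. If $\lambda(Z)=\mu$, then $Z$ has depth $c(Z)+1$.

\begin{lemma}\label{lem:kernels}
For all $r\geq0$ one has $\ker\big((x_w-\mu)^r|_N\big)=N(J_r)_\mu$.
\end{lemma}

\begin{proof}
If $X\lessdot Y$, the atoms $a$ with $X\vee a=Y$ are those lying below $Y$ but not below $X$. Hence $\partial_Xx_w=\lambda(X)+\sum_{Y\gtrdot X}(\lambda(Y)-\lambda(X))\,(Y)$. For $f\in N$ and $g:=(x_w-\mu)f$, this gives
\begin{equation}\label{eq:local}
\partial_Xg=\sum_{Y\gtrdot X}(\lambda(Y)-\mu)\ (Y)\cdot\partial_Xf\qquad\text{whenever }\lambda(X)=\mu.
\end{equation}
We induct on $r$. Both sides of the lemma vanish for $r=0$. For $r\geq1$, it suffices to show that for $f\in N_\mu$ one has $g\in N(J_{r-1})$ if and only if $f\in N(J_r)$.

Suppose that $g\in N(J_{r-1})$, and let $Z\notin J_r$. Choose a chain \eqref{eq:chain}. A saturated chain from $X_r$ to $Y_r$ contains a cover $X\lessdot Y$ with $\lambda(X)=\mu\neq\lambda(Y)$. Since $c(X)\geq r-1$, we have $\partial_Xg=0$. Lemma~\ref{lem:separate}, applied to \eqref{eq:local} in the lattice $[X,\one]$, now gives $\partial_Yf=0$. As $Y\leq Z$, also $\partial_Zf=0$. Thus $f\in N(J_r)$.

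Conversely, suppose that $f\in N(J_r)$ but $g\notin N(J_{r-1})$. Choose $Z$ maximal subject to $c(Z)\geq r-1$ and $\partial_Zg\neq0$. Then $\partial_Zg$ is a nonzero element of $E_Z(N)$, on which $x_w$ acts by $\lambda(Z)$. Since $g\in N_\mu$, this forces $\lambda(Z)=\mu$. If $Y\gtrdot Z$ and $\lambda(Y)\neq\mu$, then appending $Z<Y$ to a chain for $Z$ shows that $c(Y)\geq r$. So $\partial_Yf=0$, and hence $(Y)\cdot\partial_Zf=0$ by \eqref{eq:concat}. Every term of \eqref{eq:local} for $X=Z$ therefore vanishes, contradicting $\partial_Zg\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Taking generalized eigenspaces is exact. So by Lemma~\ref{lem:kernels}, the module in question is $(N(J_r)/N(J_{r-1}))_\mu$. Pass from $J_{r-1}$ to $J_r$ by adding the missing elements one rank at a time, in increasing order of rank. Proposition~\ref{prop:filtration} identifies each successive quotient with a direct sum of spaces $E_Z(N)$, and such a space contributes to the generalized $\mu$-eigenspace exactly when $\lambda(Z)=\mu$. The elements of $J_r\setminus J_{r-1}$ with $\lambda(Z)=\mu$ are those of $P$. This gives the filtration, and taking dimensions gives the count of Jordan blocks.

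If $P$ is an antichain, put $J':=J_{r-1}\cup\{X:X<Z\text{ for some }Z\in P\}$ and $J:=J'\cup P$. These are $G$-stable order ideals with $J_{r-1}\subseteq J'\subseteq J\subseteq J_r$ and $J\setminus J'=P$. The function $\lambda$ does not take the value $\mu$ on $J'\setminus J_{r-1}$ or on $J_r\setminus J$. By the argument just given, $N(J_{r-1})_\mu=N(J')_\mu$ and $N(J)_\mu=N(J_r)_\mu$. Now apply Proposition~\ref{prop:filtration} to $J'\subseteq J$.
\end{proof}

\begin{cor}\label{cor:diagonalizable}
The roots of the minimal polynomial of $x_w\in R$ are the values $\mu$ of $\lambda$, and the multiplicity of $\mu$ is the largest depth of an element $Z$ with $\lambda(Z)=\mu$. In particular, $x_w$ is diagonalizable on $R$ if and only if there are no $X<Y<Z$ with $\lambda(X)=\lambda(Z)\neq\lambda(Y)$.
\end{cor}

\begin{proof}
Each $E_Z(R)$ is nonzero, since it contains $\partial_Zu_Z$, in which the empty flag has coefficient $1$. Now apply Theorem~\ref{thm:layers}.
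\end{proof}

Return to $\LL=\LL_n(q)$ with all weights equal to $1$, over a field in which $q\neq0$. Let $e\geq2$ be the least positive integer with $[e]=0$ in $\kk$, and put $e=\infty$ if there is none. For $q=1$, a finite $e$ is the characteristic of $\kk$. Since $[i]-[j]=q^j[i-j]$ for $i\geq j$, one has $[i]=[j]$ if and only if $i\equiv j\bmod e$. When $e=\infty$, congruence means equality, and we read $j+se$ as $j$ for $s=0$ and as exceeding $n$ for $s\geq1$.

\begin{cor}\label{cor:r2t}
Let $0\leq j<e$ and $r\geq1$, and put $i=j+(r-1)e$. If $i\leq n$, then
$$
\ker\big((x-[j])^r|_C\big)\,\big/\,\ker\big((x-[j])^{r-1}|_C\big)\cong\triv_i*\DD_{n-i},
$$
of dimension $\genfrac{[}{]}{0pt}{}{n}{i}d_{n-i}(q)$. If $i>n$, this quotient is zero.

In particular, consider random-to-top on $\kk\symm_n$ in characteristic $p$, and let $0\leq j<p$. The number of its Jordan blocks with eigenvalue $j$ and size at least $r$ equals the number of permutations in $\symm_n$ with exactly $j+(r-1)p$ fixed points.
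\end{cor}

\begin{proof}
Here $\lambda(Z)=[\rk Z]$. Since $e\geq2$, the set $P$ of Theorem~\ref{thm:layers} consists of all elements of rank $i$, and so is an antichain. The group $G$ permutes the spaces $\DD([Z,\one])$ for $Z\in P$ transitively, and the stabilizer of $Z$ acts on $\DD([Z,\one])$ through $G_{n-i}$.
\end{proof}

\subsection{The entire monoid algebra when $q$ is a unit}

From now on $\LL=\LL_n(q)$. Theorem~\ref{thm:layers} describes the layers of $R$, but not how they fit together. The next theorem supplies this. Let $\pi:R\to C$ be the projection that kills all flags of length less than $n$, and define
$$
\Theta_j(f):=\pi\big((x)_j\cdot f\big).
$$

\begin{thm}\label{thm:normal}
Let $\kk$ be a commutative ring in which $q$ is a unit. Then
$$
\Theta=(\Theta_0,\ldots,\Theta_n):R\longrightarrow M_0\oplus M_1\oplus\cdots\oplus M_n
$$
is an isomorphism of $\kk G$-modules, and $\Theta_j(xf)=[j]\,\Theta_j(f)+\Theta_{j+1}(f)$, where $\Theta_{n+1}=0$.
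\end{thm}

\begin{proof}
The formula for $\Theta_j(xf)$ follows from $(x)_j\,x=[j](x)_j+(x)_{j+1}$ and \eqref{eq:falling}. Each $\Theta_j$ commutes with $G$, because $\pi$ does and $x$ is invariant.

Let $\BBB$ be a flag of length $\ell$. By \eqref{eq:concat} and \eqref{eq:falling},
$$
\Theta_j(\BBB)=q^{\binom j2}\sum_{\substack{\rk X=j\\X\vee B_\ell=\one}}\ \ \sum_{\sigma(\AAA)=X}\AAA\,|\,\partial_X\BBB .
$$
Each inner sum is one of the basis elements of $M_j$, so $\Theta_j$ maps $R$ into $M_j$. If $j+\ell<n$, the outer sum is empty. If $j+\ell=n$, the whole expression is $q^{\binom j2}\kappa(\BBB)$, with $\kappa$ as in Lemma~\ref{lem:complement}. Order the summands of the source as $R_0,\ldots,R_n$, and those of the target as $M_n,\ldots,M_0$. Then $\Theta$ is block triangular, and its diagonal blocks are invertible by that lemma.
\end{proof}

Since $x$ generates $R^G$ here, Theorem~\ref{thm:normal} determines $R$ as a module over $R^G\otimes\kk G$. Over a field it leads to an equivariant Jordan form.

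\begin{thm}\label{thm:jordan}
Let $\kk$ be a field in which $q\neq0$. Let $0\leq j<e$, and let $U\subseteq R$ be the generalized $[j]$-eigenspace of $x$. There is an isomorphism of $\kk G$-modules
$$
U\cong M_j\oplus M_{j+e}\oplus M_{j+2e}\oplus\cdots
$$
under which $x-[j]$ becomes $(c_0,c_1,c_2,\ldots)\mapsto(c_1,c_2,\ldots)$. In particular,
$$
\ker\big((x-[j])^r|_R\big)\cong M_j\oplus M_{j+e}\oplus\cdots\oplus M_{j+(r-1)e},
$$
and $x$ has exactly $m_{j+(r-1)e}-m_{j+re}$ Jordan blocks of size $r$ with eigenvalue $[j]$.
\end{thm}

\begin{proof}
Put $y:=x-[j]$. For $i\not\equiv j\bmod e$, the element $x-[i]$ acts invertibly on $U$, and its inverse there is a polynomial in $x$. This applies to every factor of $(x)_j$, because $j<e$. For $f\in U$ and $s\geq0$, define
$$
\Phi_s(f):=\pi\big((x)_j\,y^sf\big).
$$
These maps commute with $G$ and satisfy $\Phi_s(yf)=\Phi_{s+1}(f)$.

We check that $\Phi_s(f)\in M_{j+se}$. If $j+se>n$, then at most $s$ factors of $(x)_{n+1}=0$ equal $y$, and the others are invertible on $U$; so $y^sf=0$. If $j+se\leq n$, then $(x)_{j+se}$ is the product of $(x)_j\,y^s$ with factors that are invertible on $U$. Hence $\Phi_s(f)=\Theta_{j+se}(f')$ for some $f'\in U$, and this lies in $M_{j+se}$.

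Thus $\Phi=(\Phi_0,\Phi_1,\ldots)$ maps $U$ to $\bigoplus_sM_{j+se}$. If $\Phi(f)=0$, then $\pi$ vanishes on $(x)_j\,\kk[x]f=\kk[x]f$. So $\Theta(f)=0$, and $f=0$. Finally, the triangular form of $x$ in Theorem~\ref{thm:normal} shows that $\dim U=\sum_sm_{j+se}$. Hence $\Phi$ is bijective.
\end{proof}

\begin{example}\label{ex:small}
Take $\FF_2$, and write $z=(1,2)+(2,1)$, so that $M_2=\kk z$. Then
$$
\Theta(\,()\,)=(0,\,0,\,z),\qquad\Theta(\,(1)\,)=(0,\,(2,1),\,z),\qquad\Theta(\,(1,2)\,)=((1,2),\,z,\,z),
$$
and the other two values follow by symmetry. In characteristic $2$, the kernel of $x$ on $R$ is the indecomposable module $M_0\cong\kk\symm_2$. The direct sum corresponding to \eqref{eq:BCR} is $\triv_2\oplus\DD_2$, which is not isomorphic to it.
\end{example}

\begin{remark}
We do not split the modules of Theorem~\ref{thm:jordan} into indecomposables. Already for $M_0\cong\kk\symm_n$, the multiplicities of the indecomposable summands are the dimensions of the simple modules in characteristic $p$, for which no general closed formula is known.
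\end{remark}

\subsection{The entire monoid algebra in the defining characteristic}

The length filtration used in \cite[\S4.2]{BCR} was split there by semisimplicity. Right multiplication by the idempotents $\eps_\ell$ also splits it, and requires only that $[n]!$ be a unit.

\begin{thm}\label{thm:defining}
Let $\kk$ be a commutative ring in which $[n]!$ is a unit.
\begin{enumerate}
\item[(i)] One has $R=\bigoplus_{0\leq j\leq\ell\leq n}\eps_jR\eps_\ell$. The algebra $R^G$ acts on $\eps_jR\eps_\ell$ from the left by $\chi_j$, and as $\kk G$-modules,
$$
\eps_jR\eps_\ell\cong\triv_j*\DD_{\ell-j}*\triv_{n-\ell}.
$$
\item[(ii)] If $\kk$ is a field whose characteristic divides $q$, then $\eps_jR\eps_\ell\cong\bigoplus_S\YY_S$, summed over those $S\subseteq\{1,\ldots,n-1\}$ for which
\begin{equation}\label{eq:condition}
S\subseteq\{j,\ldots,\ell\}\qquad\text{and}\qquad\min(a_j(S),\ell)-j\ \text{ is even}.
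\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
For (i), put $Q_\ell:=R_{\geq\ell}/R_{\geq\ell+1}$. A product $\AAA\BBB$ equals $\AAA$ if $\sigma(\BBB)\leq\sigma(\AAA)$, and is longer than $\AAA$ otherwise. So $R^G$ acts on $Q_\ell$ from the right by $\chi_\ell$. Right multiplication by $\eps_\ell$ is exact, and commutes with $G$ and with left multiplication. Hence $R\eps_\ell\cong Q_\ell$, compatibly with both actions.

The module $Q_\ell$ is the direct sum of the chamber spaces of the intervals $[\zero,W]$ with $\rk W=\ell$. A flag $\BBB$ acts from the left on the summand for $W$ by multiplication in $\FF([\zero,W])$ if $\sigma(\BBB)\leq W$, and by zero otherwise. Apply Proposition~\ref{prop:filtration} in each $[\zero,W]$, to the order ideals $\{X:\rk X\leq j\}$, and sum over $W$. The result is a $G$-stable filtration of $Q_\ell$ by left $R$-submodules, with quotients
$$
\bigoplus_{\substack{X\leq W\\ \rk X=j,\ \rk W=\ell}}\DD([X,W])\ \cong\ \triv_j*\DD_{\ell-j}*\triv_{n-\ell}\qquad(0\leq j\leq\ell).
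$$
The algebra $R^G$ acts on the $j$th quotient by $\chi_j$. So $\eps_jQ_\ell$ is isomorphic to that quotient if $j\leq\ell$, and is zero if $j>\ell$. This proves (i).

For (ii), work in the ring $K$ from the proof of Proposition~\ref{prop:ribbons}. Put $\delta_0:=1$. For $m\geq1$, let $\delta_m$ be the sum of the $\YY^m_S$ for which $a_0(S)$ is even. Since $\triv_a=\YY^a_\varnothing$ for $a\geq1$, the rule \eqref{eq:ribbon-product} gives
\begin{equation}\label{eq:delta}
\triv_j*\delta_{\ell-j}*\triv_{n-\ell}=\sum_{S\text{ satisfying }\eqref{eq:condition}}\YY^n_S.
\end{equation}
Indeed, the sets $S$ that occur on the left arise by shifting a set for $\delta_{\ell-j}$ by $j$, and then adjoining any subset of $\{j,\ell\}\cap\{1,\ldots,n-1\}$. It remains to show that $\DD_m=\delta_m$ in $K$ for all $m$.

We claim that for $\ell=n$, each $S$ satisfies \eqref{eq:condition} for exactly one $j$. If $S=\varnothing$, then $a_j(S)=j+1$, and only $j=n$ works. Otherwise let $b=\min S$ and $a=a_b(S)\leq n$. The first condition in \eqref{eq:condition} says that $j\leq b$. For $j<b-1$ one has $a_j(S)-j=1$. For $j\in\{b-1,b\}$ one has $a_j(S)=a$, and exactly one of these two values of $j$ makes $a-j$ even. This proves the claim.

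By the claim and \eqref{eq:delta}, and then by part (i) applied to $C=Q_n$,
$$
\sum_{j=0}^n\triv_j*\delta_{n-j}=\sum_S\YY^n_S=C=\sum_{j=0}^n\triv_j*\DD_{n-j}.
$$
This holds for every $n\geq1$, so $\DD_n=\delta_n$ by induction on $n$.
\end{proof}

Summing over $\ell$ gives Theorem~\ref{thm:intro-defining}. Each summand $\YY_S$ of $\eps_jR$ is an indecomposable module for $R^G\otimes\kk G$, so in this case the decomposition is complete.

\begin{remark}
The sets $S$ with $a_0(S)$ even are the descent sets of the desarrangements studied in \cite{DW}. The isomorphism $\DD_n\cong\bigoplus_{a_0(S)\text{ even}}\YY_S$ lifts the resulting expansion of $\mathfrak{d}_n$ in ribbon Schur functions to a decomposition into indecomposable modules. For the corresponding identity of dimensions, see \cite[App.~C]{Brown}.
\end{remark}

\subsection{The entire monoid algebra over the integers}

We now combine Theorem~\ref{thm:normal}, which applies after inverting $q$, with the idempotents $\eps_i$, which exist after inverting $[n]!$.

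\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Both sides are compatible with extension of scalars, so we may take $\kk=\Z$. Write $\Lambda:=R^G$, and note that $I_j=\Lambda\cap R_{\geq j+1}$ is an ideal. A prime, as in $R'$, $\Lambda'$, $I_j'$, denotes extension of scalars to $\Z':=\Z[1/q]$. All submodules below lie in $\Q\otimes R$.

\smallskip
\noindent\emph{Step 1: a decomposition over $\Z'$.}
By Section~\ref{sec:permutation}, $C$ has a $\Z$-basis $\BB$ such that $\BB_i:=\BB\cap M_i$ is a basis of $M_i$ for each $i$. For $b\in\BB$, let $d(b)$ be the largest $i$ with $b\in M_i$. Then $1\leq d(b)\leq n$, and each $j$ in this range is attained $m_j-m_{j+1}>0$ times. Call a family $(g_b)_{b\in\BB}$ in $R'$ a \emph{frame} if
$$
R'=\bigoplus_{b\in\BB}\Lambda'g_b\qquad\text{and each $g_b$ has annihilator }I'_{d(b)}\text{ in }\Lambda'.
$$

For $0\leq i\leq d(b)$, let $v_{b,i}\in R'$ be the element whose image under $\Theta$ has $b$ in position $i$ and zeros elsewhere. By Theorem~\ref{thm:normal}, the $v_{b,i}$ form a $\Z'$-basis of $R'$, and $(x-[i])v_{b,i}=v_{b,i-1}$, where $v_{b,-1}:=0$. Hence $v_{b,d(b)}$ generates the span of $v_{b,0},\ldots,v_{b,d(b)}$, and its annihilator is generated by $(x)_{d(b)+1}$. By \eqref{eq:falling} this ideal is $I'_{d(b)}$. So the $v_{b,d(b)}$ form a frame. For $q=1$ this completes the proof.

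\smallskip
\noindent\emph{Step 2: correcting determinants.}
Now let $q$ be a power of the prime $p$. By Proposition~\ref{prop:invariants}(ii) there is a power $\Delta$ of $[n]!$ with $\Delta\eps_i\in\Lambda$ for all $i$. Note that $\Delta$ is prime to $p$. One has $\eps_i\Lambda=\Z\eps_i$, and $\Q\otimes I_j$ is spanned by $\eps_{j+1},\ldots,\eps_n$. Therefore, for any frame,
$$
\beta_i:=(\eps_ig_b)_{b\in\BB_i}
$$
is a $\Z'$-basis of $\eps_iR'$, while $\eps_ig_b=0$ for $b\notin\BB_i$. Any $\Z$-basis of the lattice $\eps_iR$ is also a $\Z'$-basis of $\eps_iR'$. Choose one, and let $\gamma_i$ be the automorphism of $\eps_iR'$ that carries $\beta_i$ to it. Then $\det\gamma_i=\pm p^{\nu_i}$, where the integer $\nu_i$ depends only on the frame.

We change the frame so that all $\nu_i$ vanish. For $i=n,n-1,\ldots,1$ in turn, pick $b$ with $d(b)=i$ and multiply $g_b$ by $p^{\nu_i}$. This makes $\nu_i=0$ and leaves $\beta_{i+1},\ldots,\beta_n$ unchanged. Lastly, pick $b$ with $d(b)=1$. Since $x$ acts as an idempotent on $\Lambda'g_b$, the element $p^{\nu_0}(1-x)+x$ acts invertibly there, and we multiply $g_b$ by it. This multiplies $\eps_0g_b$ by $p^{\nu_0}$ and fixes $\eps_1g_b$. So it makes $\nu_0=0$ and leaves $\beta_1,\ldots,\beta_n$ unchanged.

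\smallskip
\noindent\emph{Step 3: gluing.}
Changing the $\Z$-basis of $\eps_iR$ multiplies the matrix of $\gamma_i$ in the basis $\beta_i$ by an arbitrary element of $GL_{m_i}(\Z)$. So we may assume that $\det\gamma_i=1$. The reduction map $SL_{m_i}(\Z)\to SL_{m_i}(\Z/\Delta\Z)=SL_{m_i}(\Z'/\Delta\Z')$ is surjective, so we may further assume that $\gamma_i\equiv1\bmod\Delta$.

The map $\gamma:=\sum_i\gamma_i\eps_i$ is a $\Lambda$-linear automorphism of $\Q\otimes R$, because $\Lambda$ acts by scalars on each $\eps_i(\Q\otimes R)$. Moreover,
$$
(\gamma^{\pm1}-1)R'\subseteq\sum_i(\gamma_i^{\pm1}-1)\eps_iR'\subseteq\sum_i\Delta\eps_iR'\subseteq R'.
$$
Thus $\gamma$ restricts to an automorphism of $R'$, and $(\gamma g_b)_{b\in\BB}$ is a frame. Consider
$$
\widetilde R:=\bigoplus_{b\in\BB}\Lambda\,\gamma g_b\ \cong\ \bigoplus_{b\in\BB}\Lambda/I_{d(b)} .
$$
By the definition of a frame, $\widetilde R[1/p]=R[1/p]$. By the choice of the $\gamma_i$, one has $\eps_i\widetilde R=\eps_iR$ for all $i$. Since $\eps_i\in\Lambda[1/\Delta]$, this gives $\widetilde R[1/\Delta]=R[1/\Delta]$. As $p$ and $\Delta$ are coprime, every subgroup of $\Q\otimes R$ is the intersection of these two of its localizations. Hence $\widetilde R=R$.
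\end{proof}

\begin{remark}
For $\FF_n$, the theorem says that the matrix of $x$ on $\Z\FF_n$ is conjugate over $\Z$ to a direct sum of companion matrices. So $t-x$ has a Smith normal form over $\Z[t]$. Its nonunit entries are $t(t-1)\cdots(t-j)$, repeated $m_j-m_{j+1}$ times, for $1\leq j\leq n$.
\end{remark}

\begin{example}\label{ex:tables}
The first table illustrates Corollary~\ref{cor:r2t} and Theorem~\ref{thm:jordan} for $\FF_4$. Here $(m_0,\ldots,m_4)=(24,24,12,4,1)$, and the numbers of permutations with $0,\ldots,4$ fixed points are $9,8,6,0,1$. An entry $r^k$ stands for $k$ Jordan blocks of size $r$.

\begin{center}
\medskip
\textbf{Jordan blocks of $x$ for $\FF_4$ in characteristic $p$}\\[.08in]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|c|}\hline
$p$ & eigenvalue & blocks on $C$ & blocks on $R$ & generalized eigenspace in $R$\\\hline\hline
$2$ & $0$ & $3^1\,2^5\,1^3$ & $3^1\,2^{11}\,1^{12}$ & $M_0\oplus M_2\oplus M_4$\\
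$2$ & $1$ & $1^8$ & $2^4\,1^{20}$ & $M_1\oplus M_3$\\\hline
$3$ & $0$ & $1^9$ & $2^4\,1^{20}$ & $M_0\oplus M_3$\\
$3$ & $1$ & $2^1\,1^7$ & $2^1\,1^{23}$ & $M_1\oplus M_4$\\
$3$ & $2$ & $1^6$ & $1^{12}$ & $M_2$\\\hline
\end{tabular}
\medskip
\end{center}

The second table illustrates Theorem~\ref{thm:defining}(ii) for $n=3$.

\begin{center}
\medskip
\textbf{The modules $\eps_jR\eps_\ell$ for $\FF_3^{(q)}$ in characteristic dividing $q$}\\[.08in]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $\ell=0$ & $\ell=1$ & $\ell=2$ & $\ell=3$\\\hline\hline
$j=0$ & $\YY_\varnothing$ & $0$ & $\YY_{\{1\}}\oplus\YY_{\{1,2\}}$ & $\YY_{\{1\}}$\\\hline
$j=1$ & & $\YY_\varnothing\oplus\YY_{\{1\}}$ & $0$ & $\YY_{\{2\}}\oplus\YY_{\{1,2\}}$\\\hline
$j=2$ & & & $\YY_\varnothing\oplus\YY_{\{2\}}$ & $0$\\\hline
$j=3$ & & & & $\YY_\varnothing$\\\hline
\end{tabular}
\medskip
\end{center}

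The module $\YY_{\{1\}}$ occurs three times in $R$. It occurs only twice in
$$
M_0\oplus M_1\oplus M_2\oplus M_3\cong M^{\{1,2\}}\oplus M^{\{1,2\}}\oplus M^{\{2\}}\oplus M^\varnothing .
$$
So the hypothesis that $q$ is a unit cannot be dropped from Theorem~\ref{thm:intro-normal}.
\end{example}

\end{document}
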